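# Sharp rates and a central limit theorem for smoothed rank-based Laplace periodograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Hallin, Kley and Volgushev estimate the copula spectral density kernel of a stationary time series by smoothing periodograms obtained from quantile regressions of the ranks. For $\beta$-mixing coefficients of order $k^{-\delta}$, $\delta>1$, their error bound contains a term slightly larger than $n^{-(\delta-1)/(8\delta+8)}$. We reduce this term to $n^{-(\delta-1)/(2\delta)}$ and show that no estimator has a smaller error over the mixing class. We also prove that the average over $2N+1$ Fourier frequencies is asymptotically normal when $N\to\infty$ and $N=o(n^{1-1/\delta})$, and that this range cannot be enlarged over the class. The results hold for every $\delta>1$ and require neither smooth distribution functions nor summable cumulants. They assume that the spectrum is positive at zero and at the frequency of interest. Without positivity we obtain the term $n^{-(\delta-1)/(4\delta)}$.

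*Keywords:* Bahadur representation; copulas; minimax rate; mixing; periodogram; quantile regression; ranks.

## 1. Introduction

### 1.1. Linearization and smoothing

The rank-based Laplace periodogram of Dette, Hallin, Kley and Volgushev [5] is computed from one quantile regression at each Fourier frequency. Its theory rests on replacing the regression coefficients by the Fourier transform of a sequence of indicators.

At a single frequency it suffices that the resulting remainder tend to zero. After averaging over about $N$ frequencies, the remainder has to be compared with $N^{-1/2}$. Bahadur remainders are of order $n^{-1/4}$ even for independent data, so bounding them one at a time cannot reach the customary bandwidth $N\asymp n^{4/5}$. One needs cancellation among remainders that are all computed from the same dependent sample.

### 1.2. Main results

Let the mixing coefficients be $O(k^{-\delta})$ with $\delta>1$, and put
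$$v_n:=n^{-(\delta-1)/(2\delta)}.$$
Theorem 4.2 of [5] gives, under additional smoothness and cumulant conditions, the error bound
$$O_P\big(n^{-(\delta-1)/(8\delta+8)}(\log n)^{3/2}+N/n\big).$$
The condition $\sum_kW_n^2(k)=O(1/n)$ imposed there on the weights conflicts with $N/n\to0$, because $\sum_kW_n^2(k)\ge1/(2N+1)$. We read it as $O(1/N)$, which adds $N^{-1/2}$ to the bound.

We prove the following for spectra that are positive at zero and at the frequency considered.

1. The $L_1$-fit and the use of ranks together cost $O_P(v_n)+o_P(N^{-1/2})$, for every $N=o(n)$ (Theorem 4.1).
2. The estimator is asymptotically normal if $N\to\infty$ and $N=o(n^{1-1/\delta})$ (Theorem 4.2). With suitable weights its total error is $O_P(v_n)$ (Corollary 4.1).
3. Both the rate and the range of bandwidths are optimal over the mixing class, among all estimators (Theorem 5.1).

### 1.3. Review of related literature

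Laplace and quantile periodograms are due to Li [14, 15]. The rank-based version and its consistency after smoothing are due to [5].

The subsequent distribution theory concerns a different estimator, built from the ordinary periodogram of the clipped ranks (Hagemann [10]). Kley *et al.* [13] prove a functional central limit theorem for it, assuming geometric decay of the cumulants of all orders. Goto *et al.* [9] treat its integrated version under the same dependence condition, and Birr *et al.* [3] prove asymptotic normality of a lag-window version for locally stationary series. For the smoothed $L_1$-periodograms, the account of Kley [12] records only consistency. We know of no earlier limit distribution for them, and of no minimax result for copula spectra.

Bahadur remainders have been averaged in other settings. Mammen, Van Keilegom and Yu [16] average over local fits to independent data. Galvao, Gu and Volgushev [7] and Chiang and Wu [4] average over the independent individuals of a panel. Such independence between fits is not available here.

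Our proofs use independent blocks (Berbee [2], Yu [20]), a variance bound of Viennet [19], and Lindeberg replacement for polylinear forms (Rotar' [17]). The deletion argument of Appendix B is related to the sampling lemma of Gärtner and Welzl [8]. Lemma D.3 is a modular variant of the GCD-sum bounds for dilated functions, for which see [1]. The analyticity argument in Section 5 follows Hirano and Porter [11].

### 1.4. Outline of the paper

Section 2 contains the definitions. Section 3 treats single frequencies, Section 4 smoothed periodograms, and Section 5 lower bounds. Technical details are in Appendices A–C, and three general lemmas are in Appendix D.

## 2. Copula spectra and their periodograms

### 2.1. The copula spectral density kernel

We observe $Y_1,\dots,Y_n$ from a process satisfying the following condition.

**Assumption (M).** The process $\{Y_t\}_{t\in\mathbb Z}$ is strictly stationary, $P(Y_0=Y_k)=0$ for $k\ge1$, and, for some $K<\infty$ and $\delta>1$,
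$$\beta(k):=\mathrm E\sup_{B\in\sigma(Y_t,\,t\ge k)}\big|P(B\mid Y_t,\,t\le0)-P(B)\big|\le Kk^{-\delta},\qquad k\ge1 .$$

Mixing and the absence of ties force the marginal distribution function $F$ to be continuous. Hence the $U_t:=F(Y_t)$ are uniform, and almost surely they have the same ranks $R_1,\dots,R_n$ as the observations. With $e_t(\tau):=\tau-\mathbf 1\{U_t\le\tau\}$, the copula spectral density kernel is
$$\mathfrak f_{\tau_1,\tau_2}(\omega):=\frac1{2\pi}\sum_{k\in\mathbb Z}\gamma_k(\tau_1,\tau_2)\mathrm e^{-\mathrm ik\omega},\qquad \gamma_k(\tau_1,\tau_2):=\mathrm E\,e_k(\tau_1)e_0(\tau_2).$$

The law of the process may change with $n$, provided that the constants in the assumptions do not. All results are therefore uniform over the corresponding classes of processes.

### 2.2. The rank-based Laplace periodogram kernel

Let $\omega_j:=2\pi j/n\in(0,\pi)$ and $c_t:=(1,\cos t\omega_j,\sin t\omega_j)'$, so that
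$$n^{-1}\sum_{t=1}^nc_tc_t'=Q:=\operatorname{diag}(1,1/2,1/2).$$
Let $(\hat a,\hat b_1,\hat b_2)'$ be any measurable minimizer of $\theta\mapsto\sum_t\rho_\tau(R_t/n-c_t'\theta)$, where $\rho_\tau(x):=x(\tau-\mathbf 1\{x\le0\})$. Put
$$\hat z_j(\tau):=\frac{\sqrt n}2(\hat b_1-\mathrm i\hat b_2),\qquad d_j(\tau):=\frac1{\sqrt n}\sum_{t=1}^ne_t(\tau)\mathrm e^{-\mathrm it\omega_j}.$$
The rank-based Laplace periodogram of [5] is $\hat z_j(\tau_1)\overline{\hat z_j(\tau_2)}$. We compare it with $d_j(\tau_1)\overline{d_j(\tau_2)}$, whose computation would require knowledge of $F$.

## 3. Asymptotic properties

The first result improves the linearization (3.20) of [5].

**Theorem 3.1.** *Let (M) hold and let $\tau\in(0,1)$. There are events $\mathcal E_n$ with $P(\mathcal E_n)\to1$ such that, for every $p\ge1$,*
$$\max_j\mathrm E\big[|\hat z_j(\tau)-d_j(\tau)|^p\mathbf 1_{\mathcal E_n}\big]\le C_p\,v_n^{p/2}.$$

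**Proof.** Introduce the scales
$$\ell:=n^{1/(2\delta)},\qquad\sigma:=(\ell\sqrt n)^{1/2},\qquad\text{so that}\qquad v_n=\ell/\sqrt n=\sigma^2/n .$$
Let $Z_j^*:=\sum_{t=1}^nc_te_t(\tau)$ and $\theta_j^*:=(n\hat a-\#\{t:U_t\le\tau\},\,n\hat b_1,\,n\hat b_2)'$. Then
$$\hat z_j(\tau)-d_j(\tau)=n^{-1/2}(0,1,-\mathrm i)(Q\theta_j^*-Z_j^*).\tag{3.1}$$
In Appendix A we construct random variables $X_j^*$ and events $\mathcal E_n$ with $P(\mathcal E_n)\to1$ and $\mathrm E[(X_j^*)^p\mathbf 1_{\mathcal E_n}]\le C_p$, such that
$$|Q\theta_j^*-Z_j^*|\le C\sigma(X_j^*)^2\quad\text{for all $j$, on }\mathcal E_n.\tag{3.2}$$
The theorem follows from (3.1) and (3.2). ∎

## 4. Smoothed periodograms

Fix $\omega\in(0,\pi)$ and a finite set $T\subset(0,1)$. Let $\omega_{j_0}$ be a Fourier frequency nearest to $\omega$, and let $\mathcal J:=\{j:|j-j_0|\le N\}$. For $\tau_1,\tau_2\in T$, the smoothed rank-based Laplace periodogram, normalized by $2\pi$, is
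$$\hat{\mathfrak f}_{\tau_1,\tau_2}:=\frac1{2\pi}\sum_{j\in\mathcal J}W_n(j-j_0)\,\hat z_j(\tau_1)\overline{\hat z_j(\tau_2)}.$$
Define $\hat{\mathfrak f}^U_{\tau_1,\tau_2}$ in the same way with $d_j$ in place of $\hat z_j$, and let
$$\bar{\mathfrak f}_{\tau_1,\tau_2}:=\sum_{j\in\mathcal J}W_n(j-j_0)\,\mathfrak f_{\tau_1,\tau_2}(\omega_j).$$

**Assumption (W).** $N=N_n\ge1$ and $N/n\to0$. The weights are real, $\sum_{|k|\le N}W_n(k)=1$, and $\max_k|W_n(k)|=O(1/N)$.

In particular, $\|W_n\|:=(\sum_kW_n^2(k))^{1/2}\asymp N^{-1/2}$.

**Assumption (P).** For some $\kappa>0$, $\mathfrak f_{\tau,\tau}(0)\ge\kappa$ and $\mathfrak f_{\tau,\tau}(\omega)\ge\kappa$ for all $\tau\in T$.

**Theorem 4.1.** *Under (M) and (W), $\hat{\mathfrak f}_{\tau_1,\tau_2}-\hat{\mathfrak f}^U_{\tau_1,\tau_2}=O_P(v_n^{1/2})$. If (P) also holds, then, for some $c=c(\delta)>0$,*
$$\hat{\mathfrak f}_{\tau_1,\tau_2}-\hat{\mathfrak f}^U_{\tau_1,\tau_2}=O_P\big(v_n+n^{-c}N^{-1/2}\big).\tag{4.1}$$

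**Proof.** Write $\hat z_j=d_j+(\hat z_j-d_j)$ and expand the periodogram. By Theorem 3.1, the products of two remainders contribute $O_P(v_n)$. Since $\mathrm E|d_j|^2\le C$, the cross terms contribute $O_P(v_n^{1/2})$. This proves the first assertion.

For (4.1), fix $\tau,\tilde\tau\in T$ and let $\tilde Z_j^*$ denote $Z_j^*$ computed at level $\tilde\tau$. By (3.1), it suffices to show that, for any deterministic real $3\times3$ matrices $A_j$ of norm at most one,
$$\frac1N\sum_{j\in\mathcal J}\big(A_j\tilde Z_j^*/\sqrt n\big)'(Q\theta_j^*-Z_j^*)=O_P\big(\ell+n^{-c}\sqrt{n/N}\big).\tag{4.2}$$
This is proved in Appendix B, along the following lines.

Because the ranks are consecutive integers, the left-hand side is essentially $-\sum_tH(t,U_t)$, for a random function $H$ with $\sum_tH(t,u)=0$. An arithmetic inequality bounds the mean square of $H(\cdot,u)$, whatever the fitted coefficients are. To use this inequality at $u=U_t$, we delete the observations near $t$ and show that the fits move by only $O(\ell)$ on average. This last fact comes from convexity and from the fact that a short initial part of the sample acts as a random perturbation with a bounded density. ∎

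**Theorem 4.2.** *Let (M), (W) and (P) hold.*

*(i) $\hat{\mathfrak f}_{\tau_1,\tau_2}-\bar{\mathfrak f}_{\tau_1,\tau_2}=O_P(N^{-1/2}+v_n)$.*

*(ii) Let $N\to\infty$ and $N=o(n^{1-1/\delta})$. Then*
$$\|W_n\|^{-1}\big(\hat{\mathfrak f}_{\tau_1,\tau_2}-\bar{\mathfrak f}_{\tau_1,\tau_2}\big)_{\tau_1,\tau_2\in T}\xrightarrow{\ \mathcal L\ }\mathbb H,$$
*where $\mathbb H$ is a centered Gaussian Hermitian matrix with*
$$\mathrm E\,\mathbb H_{\tau_1,\tau_2}\overline{\mathbb H_{\tau_3,\tau_4}}=\mathfrak f_{\tau_1,\tau_3}(\omega)\overline{\mathfrak f_{\tau_2,\tau_4}(\omega)}.$$
*If the law changes with $n$, the spectra at $\omega$ are assumed to converge and are replaced by their limits.*

*Without (P), (i) holds with $v_n^{1/2}$ in place of $v_n$, and (ii) holds if $N\to\infty$ and $Nv_n\to0$.*

**Proof.** Appendix C proves (i) and (ii) for $\hat{\mathfrak f}^U$ under (M) and (W) alone. The condition $N=o(n^{1-1/\delta})$ is equivalent to $\sqrt Nv_n\to0$. Now apply Theorem 4.1. ∎

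**Corollary 4.1.** *Let (M), (W) and (P) hold. Let $0<\alpha<\delta-1$, and suppose that $\sum_kk^rW_n(k)=0$ for all integers $1\le r<\alpha$. Then*
$$\hat{\mathfrak f}_{\tau_1,\tau_2}-\mathfrak f_{\tau_1,\tau_2}(\omega)=O_P\big(N^{-1/2}+(N/n)^\alpha+v_n\big).$$
*For $\alpha=(\delta-1)/2$ and $N\asymp n^{1-1/\delta}$, the error is $O_P(v_n)$.*

**Proof.** Taylor's formula gives $|\sum_lW_n(l)\mathrm e^{-2\pi\mathrm ikl/n}-1|\le C(|k|N/n)^\alpha$. Since $\sum_k|k|^\alpha|\gamma_k|\le C$, it follows that $\bar{\mathfrak f}-\mathfrak f(\omega)=O((N/n)^\alpha+1/n)$. ∎

Symmetric weights thus attain $v_n$ when $\delta\le5$. When $\delta>5$, they attain the classical rate $n^{-2/5}$ at $N\asymp n^{4/5}$, and this bandwidth is covered by the central limit theorem.

## 5. Optimality

Let $T=\{\tau\}$, $K\ge2$ and $0<\kappa<\tau(1-\tau)/(2\pi)$. Let $\mathcal P$ be the class of processes satisfying (M) and (P).

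**Theorem 5.1.** *(i) There is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{P\in\mathcal P}P\big(|T_n-\mathfrak f_{\tau,\tau}(\omega)|\ge cv_n\big)>0,$$
*where the infimum is over all estimators.*

*(ii) Let (W) hold with $\limsup N/n^{1-1/\delta}>0$. Then no estimators $T_n$ satisfy*
$$\frac{T_n-\bar{\mathfrak f}_{\tau,\tau}}{\|W_n\|\,\mathfrak f_{\tau,\tau}(\omega)}\xrightarrow{\ \mathcal L\ }\mathcal N(0,1)$$
*along every sequence of processes in $\mathcal P$.*

**Proof.** *Step 1: rare oscillating bursts.* Let $r\le\ell$ be integers tending to infinity. Let $\xi_t$ be i.i.d. Bernoulli variables with mean $p:=1/(r\sqrt n)$. Let $a_t$ be the least $a\in\{0,\dots,r-1\}$ with $\xi_{t-a}=1$, and put $a_t=\infty$ if there is none. Given $(\xi_t)$, draw the $Y_t$ independently as follows.

- If $a_t=\infty$, then $Y_t$ is uniform on $(0,1)$ with probability $\theta$, and uniform on $(3,4)$ otherwise.
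- If $a_t<\infty$, then $Y_t$ is uniform on $(1,2)$ when $\cos(a_t\omega)\ge0$, and uniform on $(2,3)$ otherwise.

Replacing $(\xi_t)_{t\le0}$ by an independent copy makes the future independent of the past. This changes $(a_t)_{t\ge k}$ with probability at most $2pr\mathbf 1\{k<r\}\le2k^{-\delta}$. Hence (M) holds.

Let $P_u$ be the law for which $\theta$ is determined by $F(1)=\tau+u/\sqrt n$. The likelihood ratios are those of $n(1+o_P(1))$ Bernoulli$(\theta)$ trials. Therefore, for bounded $u$,
$$\log\frac{dP_u}{dP_0}(Y_1,\dots,Y_n)=u\Delta_n-\frac{u^2I}2+o_P(1),\qquad\Delta_n\xrightarrow{\ \mathcal L\ }\mathcal N(0,I),\quad I:=\frac1{\tau(1-\tau)}.\tag{5.1}$$
For $u\ge0$, the $\tau$-quantile lies in $(0,1]$, and the law of $(e_t(\tau))_t$ does not depend on $u$. For $u=u_n:=-\sqrt nP(1<Y_0<2)\in[-1,0]$, the $\tau$-quantile is $2$.

*Step 2: the spectra.* In both cases, $\mathbf 1\{U_t\le\tau\}$ is the sum of three terms:

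- a constant;
- a conditionally centered white noise of variance $\tau(1-\tau)+O(n^{-1/2})$;
- a term $g(a_t)$ with $|g|\le1$ and $g(\infty)=0$.

On $\{0,\dots,r-1\}$, the function $g$ is constant if $u\ge0$, and $g(a)=\mathbf 1\{\cos a\omega\ge0\}-\theta$ if $u=u_n$.

The variables $g(a_t)$ and $\sum_{a<r}g(a)\xi_{t-a}$ differ only if at least two of $\xi_{t-r+1},\dots,\xi_t$ equal one. Their autocovariances therefore differ by $O(p^2r^2)=O(1/n)$, and both vanish from lag $r$ on. Hence, uniformly in $\lambda$,
$$2\pi\mathfrak f_{\tau,\tau}(\lambda)=\tau(1-\tau)+p\Big|\sum_{a<r}g(a)\mathrm e^{-\mathrm ia\lambda}\Big|^2+O(n^{-1/2}).$$
Since $pr^2\le v_n$, (P) holds for large $n$.

For $u\ge0$, the sum is bounded near $\omega$. For $u=u_n$, its modulus at $\omega$ lies between $r/4-C$ and $r$, because $(\cos x)_+\ge(\cos x+\cos^2x)/2$. The two spectra at $\omega$ thus differ by an amount of exact order $r/\sqrt n$.

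*Step 3: proof of (i).* Take $r=\lfloor\ell\rfloor$, so that the spectra differ by an amount of order $v_n$. By (5.1), the samples under $P_0$ and $P_{u_n}$ are mutually contiguous. No test between them has both error probabilities tending to zero along a subsequence, and (i) follows.

*Step 4: proof of (ii).* Pass to a subsequence with $N\ge cn^{1-1/\delta}$, and take $r=\lfloor\min(\ell,\sqrt{n/N})\rfloor\asymp\sqrt{n/N}$. The sum in Step 2 varies by $O(r^2N/n)=o(r)$ over the smoothing window. So the values of $\bar{\mathfrak f}_{\tau,\tau}$ under $P_{u_n}$ and $P_0$ differ by an amount of exact order $\|W_n\|$.

Suppose that $T_n$ exists, and let $S_n$ be $T_n$ standardized with the constants of $P_0$. Along a further subsequence:

- $u_n\to u_0$;
- $(S_n,\Delta_n)\to(S,\Delta)$ in law under $P_0$;
- $S_n\to\mathcal N(d,1)$ in law under $P_{u_n}$, with $d\ne0$.

By Le Cam's third lemma, the limiting characteristic function of $S_n$ at local parameter $u$ is $\mathrm E\exp(\mathrm ixS+u\Delta-u^2I/2)$. This is an entire function of $u$, and it equals $\mathrm e^{-x^2/2}$ for $u\ge0$. It therefore has the same value at $u_0$, which contradicts $d\ne0$. ∎

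**Remark 5.1.** Theorem 5.1 concerns uniformity over $\mathcal P$. It does not exclude better rates for individual processes or for classes with uniformly smooth copulas. We do not know whether (P) can be removed from (4.1). Unlike the result of [13], Theorem 4.2 is restricted to finitely many quantile levels.

## Appendix A: Technical details for the proof in Section 3

### A.1. Notation

Throughout the appendices, $n$ is large. We write $a\ll b$ if $a\le Cn^{-c}b$ for some $c=c(\delta)>0$. Since $(\delta-1)^2>0$,
$$\ell\ll n^{1/(1+\delta)}\ll\sigma\ll\sqrt n,\qquad\ell^\delta=\sqrt n,\qquad\ell^{1+\delta}=\sigma^2 .$$
Let $\Gamma:=n^\epsilon$. We take $\epsilon=\epsilon(\delta)>0$ so small that the fixed powers of $\Gamma$ arising below do not affect any of the relations $\ll$ between the other scales.

A *cut sequence* $(V_t)$ is a concatenation of independent stretches, each distributed as a stretch of $(U_t)$. The sequence $(U_t)$ itself is an example. For a cut sequence, an index set $\mathcal T\subset\{1,\dots,n\}$ and a frequency $\omega_j$, define
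$$\mathcal B:=\{u:|u-\tau|\le\Gamma^4/\sqrt n\},\qquad\Theta:=\{\theta\in\mathbb R^3:|\theta|\le\Gamma^3\sqrt n\},$$
$$y(u):=\sum_{t\in\mathcal T}\big(\mathbf 1\{V_t\le u\}-\mathbf 1\{V_t\le\tau\}\big),\qquad u\in\mathcal B.$$
Put $y=-\infty$ to the left of $\mathcal B$ and $y=+\infty$ to its right. Further, let
$$Z:=\sum_{t\in\mathcal T}c_t(\tau-\mathbf 1\{V_t\le\tau\}),\qquad\Psi(\theta):=\sum_{t\in\mathcal T}\int_0^{c_t'\theta}\big(\mathbf 1\{y(V_t)\le x\}-\tau\big)\,dx,$$
$$\Delta(\theta):=\sum_{t\in\mathcal T}c_t\big(\mathbf 1\{V_t\le\tau+c_t'\theta/n\}-\mathbf 1\{V_t\le\tau\}\big)-Q\theta,$$
$$X^0:=1+\frac{|Z|}{\sqrt n}+\sup\Big\{\frac{|\Delta(\theta)|}{\sigma(1+|\theta|/\sqrt n)}:\ |\theta_1|+|(\theta_2,\theta_3)|\le\Gamma^4\sqrt n\Big\}.$$
The index $j$ is displayed only when needed.

Call $\psi\in[0,1]^{\mathcal T}$ *$s$-admissible for $\theta$* if $\psi_t=1$ whenever $y(V_t)<c_t'\theta-s$, and $\psi_t=0$ whenever $y(V_t)>c_t'\theta+s$. The function $\Psi$ is convex, and its subgradients at $\theta$ are the vectors $\sum_tc_t(\psi_t-\tau)$ with $0$-admissible $\psi$.

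### A.2. Proof of (3.2)

Take $V=U$, $\mathcal T=\{1,\dots,n\}$ and $X_j^*:=X_j^0$, and let $\mathcal E_n$ be the event of Lemma A.1 below. The centered rank $R_t-\#\{s:U_s\le\tau\}$ equals $y(U_t)$ if $U_t\in\mathcal B$. Otherwise, by Lemma A.2(i), it has the same sign as $y(U_t)$ and modulus at least $\Gamma^4\sqrt n/2$.

The convex function minimized by $\theta_j^*$ therefore coincides with $\Psi$ on $\Theta$, up to a constant. By Lemma A.2(iv), its minimizers over $\Theta$ are interior. Hence all its global minimizers lie in $\Theta$, and Lemma A.2(iii) gives (3.2).

### A.3. Two auxiliary lemmas

**Lemma A.1.** *Let $\mathcal T=\{M+1,\dots,n\}$ with $0\le M\le\lceil\sigma^2\rceil$. There is an event $\mathcal E_n$ with $P(\mathcal E_n^c)\ll1$ on which $\max_jX_j^0\le\Gamma$, and such that $\max_j\mathrm E[(X_j^0)^p\mathbf 1_{\mathcal E_n}]\le C_p$ for all $p$.*

**Proof.** Use blocks of length $b$, where $n^{1/(1+\delta)}\ll b\ll\sigma$. By Lemma D.1(ii), outside an event of probability $Cnb^{-1-\delta}\ll1$, we may treat the odd blocks as independent, and likewise the even ones. Bernstein's inequality then bounds the moments of $Z/\sqrt n$. Also $|\mathrm E\Delta(\theta)|\le2M|\theta|/n\le\sigma|\theta|/\sqrt n$.

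For $1\le x\le2\Gamma^4$, let $k_B$ be the number of $t$ in block $B$ with $|V_t-\tau|\le2x/\sqrt n$. Let $f_t(\theta)$ be one coordinate of the $t$th summand of $\Delta(\theta)$. For $|\theta|,|\tilde\theta|\le x\sqrt n$,
$$\sum_B\Big(\sum_{t\in B}\big(f_t(\theta)-f_t(\tilde\theta)\big)\Big)^2\le\sum_Bk_B\sum_{t\in B}\big(f_t(\theta)-f_t(\tilde\theta)\big)^2 .$$
The right-hand side is bounded by a squared $L_2$-distance between indicators of half-spaces of $\mathbb R^4$, for a measure of total mass $\sum_Bk_B^2$.

We apply symmetrization, the covering bound for VC classes and the sub-Gaussian entropy bound [18, Sections 2.2, 2.3 and 2.6]. For $p\ge2$, they bound the $L_p$-norm of the supremum of the centered sum by $C_p\|\sum_Bk_B^2\|_{p/2}^{1/2}$. By Rosenthal's inequality and Lemma D.1(i),
$$\Big\|\sum_Bk_B^2\Big\|_{p/2}\le C_p\Big(\sum_B\mathrm Ek_B^2+b^2\Big)\le C_p\big(n(x/\sqrt n)^{1-1/\delta}+bx^2+b^2\big)\le C_px\sigma^2 .$$
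Dividing the supremum by $\sigma x$ and summing over dyadic $x$ proves the moment bounds. Markov's inequality with large $p$ then controls $\max_jX_j^0$. ∎

**Lemma A.2.** *Let $\mathcal T$ be arbitrary, $X^0\le2\Gamma^2$, $\theta\in\Theta$ and $0\le r,s\le\sqrt n/4$. Put $\varrho:=s+\sigma X^0(1+|\theta|/\sqrt n)$.*

*(i) On $\mathcal B$, $|y(u)-n(u-\tau)|\le\sigma X^0(1+\sqrt n|u-\tau|)$. For any $u$, if $\pm(n(u-\tau)-c_t'\theta)\ge3\varrho$, then $\pm(y(u)-c_t'\theta)>s$.*

*(ii) At most $C(r+\varrho)$ indices $t\in\mathcal T$ satisfy $|n(V_t-\tau)-c_t'\theta|\le r$.*

*(iii) If some $s$-admissible $\psi$ satisfies $|\sum_tc_t(\tau-\psi_t)|\le r$, then $|\theta-Q^{-1}Z|\le C(r+s+\sigma(X^0)^2)$.*

*(iv) If $|z|\le\sqrt n$, every minimizer of $\Psi(\theta)-z'\theta$ over $\Theta$ is an interior point.*

**Proof.** The first coordinate of $\Delta((a,0,0)')$ is $y(\tau+a/n)-a$. This and the monotonicity of $y$ give (i). For (ii), subtract the first coordinates of $\Delta$ at the points $\theta\pm(r+1,0,0)'$.

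By (i) and (ii), an $s$-admissible $\psi_t$ differs from $\mathbf 1\{V_t\le\tau+c_t'\theta/n\}$ for at most $C\varrho$ indices. Hence
$$\Big|\sum_tc_t(\tau-\psi_t)-Z+Q\theta\Big|\le C\varrho .$$
Since $\sigma X^0\ll\sqrt n$ and $|Z|\le X^0\sqrt n$, this implies (iii). It also shows that, at a boundary point $\theta$ of $\Theta$, every subgradient of $\Psi(\theta)-z'\theta$ has positive inner product with $\theta$. This gives (iv). ∎

## Appendix B: Technical details for the proof of Theorem 4.1

### B.1. A surrogate problem and its stability

**Two reductions.** On $\mathcal E_n$, each summand in (4.2) has $L_1$-norm $O(\sigma)$. This proves (4.2) if $N\le\sqrt n/\sigma$, so we assume $N>\sqrt n/\sigma$.

Since $n$ has $O(\Gamma)$ divisors, at most $C\Gamma(1+N/\sqrt n)$ indices $j\in\mathcal J$ have $\gcd(j,n)>\sqrt n$. Their contribution is of order $\Gamma\sigma(N^{-1}+n^{-1/2})\ll\sqrt{n/N}$, and we remove them from $\mathcal J$. For every remaining $j$, the phases $t\omega_j$, $1\le t\le n$, are uniformly distributed on a regular grid of at least $\sqrt n$ points of the circle.

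**Cutting the sample.** Let $M:=\lceil\sigma^2\rceil$, $\mathcal T:=\{M+1,\dots,n\}$ and $L:=\lceil\log^2n\rceil$. Divide $\{1,\dots,M\}$ into $2L$ nearly equal intervals, and $\mathcal T$ into $L$ nearly equal intervals. By Lemma D.1(ii), there is a cut sequence $V$ with these stretches which, with probability tending to one, agrees with $U$ except at the first $\lceil\sqrt\ell\rceil$ indices of each stretch. Then at most $\ell$ observations are changed.

Let $\xi$ be an independent uniform vector on $[0,1]^3$, and let $\tilde Z$ denote $Z$ at level $\tilde\tau$. Put
$$G:=\sum_{t\le M}c_t(\tau-\mathbf 1\{V_t\le\tau\})+\xi,\qquad X:=X^0+|\tilde Z|/\sqrt n+|G|/\sigma .$$
The vectors $G_j$ are independent of $(V_t)_{t\in\mathcal T}$. By Lemmas A.1 and D.1(iii), there is an event $\mathcal E_n'$, whose complement has probability $\ll1$, such that
$$\max_jX_j\le\Gamma\ \text{ on }\mathcal E_n',\qquad\max_j\mathrm E[X_j^p\mathbf 1_{\mathcal E_n'}]\le C_p.\tag{B.1}$$

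**Approximate solutions.** Let $\mathcal K(s)$ be the set of $\theta\in\Theta$ that have an $s$-admissible $\psi$ with $|G+\sum_{t\in\mathcal T}c_t(\tau-\psi_t)|\le s$. Define
$$J_t(s):=\{u:|y(u)-c_t'\theta|\le s\text{ for some }\theta\in\operatorname{conv}\mathcal K(s)\}\subset\mathcal B,$$
$$D(s):=s+\operatorname{diam}\mathcal K(s),\qquad\nu(s):=\#\{t\in\mathcal T:V_t\in J_t(s)\}.$$
The sets $J_t(s)$ are $n$-periodic in $t$, and $|J_t(s)|$ denotes their Lebesgue measure.

Let $\hat\theta$ be a measurable minimizer of $\Psi(\theta)-G'\theta$ over $\Theta$. Suppose that $X\le2\Gamma^2$ and $s\le24\sigma$. Lemma A.2 shows that $\hat\theta\in\mathcal K(0)$ and that, for $\theta\in\operatorname{conv}\mathcal K(s)$ and $u\in J_t(s)$,
$$|\theta-Q^{-1}Z|+|n(u-\tau)-c_t'Q^{-1}Z|+|y(u)-n(u-\tau)|+\nu(s)\le C\sigma X^2.\tag{B.2}$$

**Deleting a window.** Let $m:=\lceil n^{2/(2\delta+1)}\rceil$, so that
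$$n\beta(\lfloor m/2\rfloor)\le C\sqrt m\ll\ell .$$
Divide $\mathcal T$ into blocks of length $m$, the last one possibly shorter. Let $\mathcal W_t$ be the union of the block containing $t$ and its neighbors. A superscript $(t)$ means that a quantity is computed with $\mathcal T\setminus\mathcal W_t$ in place of $\mathcal T$, and with the same $G$.

For $\mathcal I\subset\mathcal T$, let $Z_j(\mathcal I)$ and $\tilde Z_j(\mathcal I)$ be the corresponding sums over $\mathcal I$. Put
$$w(\mathcal I):=2\#\{t\in\mathcal I:V_t\in\mathcal B\}+\max_{j\in\mathcal J}\ \max_{\text{intervals }\mathcal I'}\big(|Z_j(\mathcal I\cap\mathcal I')|+|\tilde Z_j(\mathcal I\cap\mathcal I')|\big)$$
and $w_t:=w(\mathcal W_t)$. The function $w$ is subadditive on disjoint sets.

Suppose that $k$ of the observations in $\mathcal W_t$ lie in $\mathcal B$. Deleting $\mathcal W_t$ changes $y$ by at most $k$, and $\Delta$ by at most $\sqrt2k$. It changes $\sum c_{t'}(\tau-\psi_{t'})$ by at most $|Z(\mathcal W_t)|+\sqrt2k$, because admissibility forces $\psi_{t'}=\mathbf 1\{V_{t'}\le\tau\}$ when $V_{t'}\notin\mathcal B$. Hence
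$$\mathcal K(s)\subset\mathcal K^{(t)}(s+w_t),\qquad J_{t'}(s)\subset J_{t'}^{(t)}(s+w_t),\qquad|X-X^{(t)}|\le w_t/\sigma.\tag{B.3}$$
Extending $\psi$ to $\mathcal W_t$ shows that the inclusions also hold with the two samples exchanged.

If $\mathcal I$ lies in an interval of length $3m$ and $s\ge c\ell$, then, for every $t$,
$$P(w(\mathcal I)>s)\le C\Gamma ms^{-1-\delta},\qquad P(V_t\in\mathcal B,\ w(\mathcal I)>s)\le Cs^{-\delta}.\tag{B.4}$$
The first bound follows from Lemma D.1(iii) with $b=\lceil s/\log^2n\rceil$ and a union bound, since $m\ll\ell^2$ and $m|\mathcal B|\ll\ell$. For the second, the indices within distance $s/40$ of $t$ contribute at most $s/2$ to $w$. The other observations are independent of $V_t$ up to $Cs^{-\delta}$ in total variation. Finally, $|\mathcal B|\Gamma ms^{-1-\delta}\ll s^{-\delta}$.

Let $\mathcal A$ be the event that $w(B)\le\sigma$ for every block $B$. By (B.4), $P(\mathcal A^c)\ll1$, and on $\mathcal A$ we have $w_t\le3\sigma$. Define the weight
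$$\chi:=X^4\mathrm e^{-X/\Gamma}\mathbf 1_{\mathcal A}.$$
The event $\mathcal A^{(t)}$ involves only the blocks outside $\mathcal W_t$. So (B.3) gives
$$\chi\le C\chi^{(t)}\le C\Gamma^4,\qquad\chi^{(t)}\mathbf 1\{w_t\le\ell\}\le C\chi.\tag{B.5}$$

The following stability estimate is proved in Section B.3.

**Lemma B.1.** *Uniformly in $j\in\mathcal J$, $k\in\mathbb Z$ and $\ell\le s\le\sigma$,*
$$\mathrm E\,\chi\Big[D(s)+\sum_{t=1}^n|J_t(s)|+\sum_{t\in\mathcal T}\mathbf 1\{V_t\in J_{t+k}(s+w_t)\}\Big]\le Cs .$$

### B.2. Proof of (4.2)

Let $\mathcal G_i:=\mathcal A\cap\{\max_{j\in\mathcal J}X_j\le i\Gamma\}$. Then $P(\mathcal G_1)\to1$, and $X_j^4\le C\chi_j$ on $\mathcal G_3$. By (B.3),
$$\mathcal G_1\subset\mathcal G_2^{(t)},\qquad\mathcal G_2^{(t)}\cap\{w_t\le\ell\}\subset\mathcal G_3 .$$

*Step 1: passage to the surrogate.* We work on $\mathcal E_n\cap\mathcal G_1$ and on the event that at most $\ell$ observations were changed. There $Z_j^*=Z_j+G_j+O(\ell)$, and (3.2) gives $|\theta_j^*|\le CX_j\sqrt n$.

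By Lemma A.2(i), there is an interval $\{u:|u-\tau|\le C'X_j/\sqrt n\}$ at whose endpoints the centered rank function of $U_1,\dots,U_n$ exceeds $\max_t|c_t'\theta_j^*|$ in modulus. For $U_t$ outside this interval, the multiplier $\psi_t$ in the first-order condition for $\theta_j^*$ equals $\mathbf 1\{U_t\le\tau\}$. Inside the interval, that rank function differs from $y$ by at most $\ell+k(C'X_j)$, where
$$k(x):=\#\{t\le M:|V_t-\tau|\le x/\sqrt n\}.$$
Restrict $\psi$ to $\mathcal T$ and redefine it admissibly at the changed observations. This shows that $\theta_j^*\in\mathcal K_j(C\ell+Ck(C'X_j))$.

Since $\mathrm Ek(x)\le C\ell x$, summation over dyadic $x$ gives $\sup_{x\ge1}k(x)/(\ell x^2)=O_P(1)$. So, for a large constant $C_0$ and with probability as close to one as we wish, $\theta_j^*\in\mathcal K_j(C_0\ell X_j^2)$ for all $j$. Then
$$X_j|\theta_j^*-\hat\theta_j|\le C\chi_j\sum_{x\text{ dyadic},\ 1\le x\le2\Gamma}x^{-3}D_j(C_0\ell x^2),$$
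and the right-hand side has mean $O(\ell)$ by Lemma B.1.

On our event, $\tilde Z_j^*-\tilde Z_j$ has $L_2$-norm $O(\sigma)$. By (3.2), replacing $\tilde Z_j^*$ by $\tilde Z_j$ in (4.2) thus costs $O_P(\sigma^2/\sqrt n)=O_P(\ell)$. Up to $O_P(\ell)$, the left-hand side of (4.2) is therefore
$$\frac1N\sum_jg_j'(Q\hat\theta_j-Z_j-G_j),\qquad g_j:=A_j\tilde Z_j/\sqrt n.\tag{B.6}$$

*Step 2: a rank identity.* Define
$$h_j(t,u):=c_t\big(\mathbf 1\{y(u)\le c_t'\hat\theta_j\}-\mathbf 1\{u\le\tau\}\big),\qquad\bar h_j(u):=\frac1n\sum_{t=1}^nh_j(t,u),$$
$$H(t,u):=\frac1N\sum_jg_j'\big(h_j(t,u)-\bar h_j(u)\big).$$
On $\mathcal G_3$, $h_j(t,u)$ vanishes unless $|u-\tau|\le CX_j/\sqrt n$.

The first-order condition for $\hat\theta_j$ gives $\sum_{t\in\mathcal T}h_j(t,V_t)=Z_j+G_j+O(\nu_j(0))$. The finite values $y(V_t)$ are consecutive integers, so
$$\sum_{t\in\mathcal T}\bar h_j(V_t)=\frac1n\sum_{t=1}^nc_t\lfloor c_t'\hat\theta_j\rfloor=Q\hat\theta_j+O(1).$$
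By Lemma B.1, (B.6) equals $-\sum_{t\in\mathcal T}H(t,V_t)+O_P(\ell)$.

*Step 3: decoupling.* Let $\mathcal S$ be a set of blocks, and let $\mathcal O$ be the union of the blocks that neither belong to $\mathcal S$ nor are adjacent to a member of $\mathcal S$. Let $\zeta_j^{\mathcal S}$ and $\tilde\zeta_j^{\mathcal S}$ be the projections of $Z_j(\mathcal O)/\sqrt n$ and $\tilde Z_j(\mathcal O)/\sqrt n$ onto the ball of radius $3\Gamma$. Define $H^{\mathcal S}$ like $H$, using
$$g_j^{\mathcal S}:=A_j\tilde\zeta_j^{\mathcal S},\qquad h_j^{\mathcal S}(t,u):=c_t\big(\mathbf 1\{\sqrt n(u-\tau)\le c_t'Q^{-1}\zeta_j^{\mathcal S}\}-\mathbf 1\{u\le\tau\}\big).$$

Independently of the data, color the blocks independently and uniformly with $L_1:=\lceil\min(\sqrt m,1/v_n)^{1/4}\rceil$ colors. Let $\mathcal S_t$ be the color class of the block containing $t$. Then $H^{\mathcal S_t}$ does not involve $\mathcal W_t$. We claim that
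$$\mathrm E\,\mathbf 1_{\mathcal G_1}\sum_{t\in\mathcal T}|H-H^{\mathcal S_t}|(t,V_t)\le C\ell+\Xi,\qquad\Xi:=\mathrm E\,\mathbf 1_{\mathcal G_3}\sum_{t\in\mathcal T}\int|H-H^{\mathcal S_t}|(t,u)\,du.\tag{B.7}$$

On $\mathcal G_3$, both $\hat\theta_j$ and $\hat\theta_j^{(t)}$ lie in $\mathcal K_j(w_t)$. Hence $h_j(t',u)\ne h_j^{(t)}(t',u)$ implies $u\in J_{j,t'}(w_t)$. Consequently, $|H-H^{(t)}|(t,u)$ is at most
$$\frac CN\sum_j\Big[\frac{w_t}{\sqrt n}\mathbf 1\Big\{|u-\tau|\le\frac{CX_j}{\sqrt n}\Big\}+X_j\mathbf 1\{u\in J_{j,t}(w_t)\}+\frac{X_j}n\sum_{k=1}^n\mathbf 1\{u\in J_{j,t+k}(w_t)\}\Big].\tag{B.8}$$
Put $u=V_t$, sum over $t$, and take expectations on $\mathcal G_1$. Each term gives $O(\ell)$:

- For the last two terms, this is Lemma B.1.
- For the first term and the indices with $w_t\le\ell$, at most $CX_j\sqrt n$ indicators are nonzero, by Lemma A.2(i).
- For the other indices, (B.4) gives $\mathrm E[w_t\mathbf 1\{w_t>\ell,V_t\in\mathcal B\}]\le C\ell^{1-\delta}=C\ell/\sqrt n$.

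On the left of (B.7) we may thus replace $H$ by $H^{(t)}$, and then enlarge $\mathcal G_1$ to $\mathcal G_2^{(t)}$. The resulting function of $u$ is bounded by $C\Gamma$, is supported in $\mathcal B$, and does not involve $\mathcal W_t$. By Lemma D.1(ii), replacing evaluation at $V_t$ by integration costs $C\Gamma n\beta(m)\ll\ell$ in total.

After this replacement, by (B.4), the events $\{w_t>\ell\}$ contribute at most
$$Cn\Gamma|\mathcal B|\cdot\Gamma m/\sigma^2\le C\Gamma^6m/\ell\ll\ell .$$
On $\{w_t\le\ell\}$ we return from $H^{(t)}$ to $H$ by integrating (B.8) and using Lemma B.1. This proves (B.7).

*Step 4: cancellation across frequencies.* Let $\mathcal S$ be the class of the first color, and let $B_t$ be the block containing $t$. Then $\mathcal S_t$ has the law of $\mathcal S\cup\{B_t\}$.

Adding $B_t$ to $\mathcal S$ changes $\zeta_j^{\mathcal S}$ and $\tilde\zeta_j^{\mathcal S}$ by $O(\sqrt{m/n})$ in mean. It therefore changes $H^{\mathcal S}(t,\cdot)$ by $O(\Gamma\sqrt m/n)$ in expected $L_1$-norm. So we may replace every $\mathcal S_t$ in $\Xi$ by the single set $\mathcal S$, at a cost of $C\Gamma\sqrt m\ll\ell$.

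Fix $u\in\mathcal B$. On $\mathcal G_3$, the quantities $(g_j'h_j-(g_j^{\mathcal S})'h_j^{\mathcal S})(t,u)/(C\Gamma)$ are functions of the phase $t\omega_j$ to which Lemma D.3 applies. Let $\eta(u)$ be the corresponding value of $\eta$ in that lemma. By Lemma A.2(i),
$$\sqrt n\int_{\mathcal B}\eta(u)\,du\le\frac{C\Gamma}N\sum_j\Big(\Big|\zeta_j^{\mathcal S}-\frac{Z_j}{\sqrt n}\Big|+\Big|\tilde\zeta_j^{\mathcal S}-\frac{\tilde Z_j}{\sqrt n}\Big|+\frac{\Gamma^2\sigma}{\sqrt n}\Big).$$
By Lemma D.1(i), the expectation of the right-hand side on $\mathcal G_3$ is at most $\eta_0:=C\Gamma^3(L_1^{-1/2}+\sigma/\sqrt n)\ll1$. Lemma D.3, the Cauchy–Schwarz inequality and Jensen's inequality yield
$$\Xi\le C\ell+C\Gamma^6\sqrt n\,\big(\eta_0^{1/8}N^{-1/2}+N^{-1}+(nN)^{-1/4}\big)\le C\big(\ell+n^{-c}\sqrt{n/N}\big).\tag{B.9}$$
The last step uses $N>\sqrt n/\sigma$ and $(n/N)^{1/4}\le\ell^{1/2}+\ell^{-1/2}\sqrt{n/N}$.

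*Step 5: cancellation across time.* By (B.7) and (B.9), it remains to bound $\sum_{t\in\mathcal T}H^{\mathcal S_t}(t,V_t)$. Since $\sum_{t=1}^nH(t,u)=0$,
$$\Big|\sum_{t\in\mathcal T}\int H(t,u)\,du\Big|\le\frac{CM}{\sqrt n}\cdot\frac1N\sum_jX_j^2=O_P(\ell).$$
By (B.9), $\sum_{t\in\mathcal T}\int H^{\mathcal S_t}(t,u)\,du$ is therefore of the order required in (4.2).

For the centered sum, condition on the coloring and consider one color class $\mathcal S$. The observations in $\mathcal S$ and those in $\mathcal O$ are independent up to $C(n/m)\beta(m)\le C/\sqrt m$ in total variation. These errors add up to $o(1)$ over the $L_1$ colors.

Under independence, Lemmas D.1(i) and D.3 bound the conditional variance of the sum over this class by
$$\int_{\mathcal B}\varpi(u)\sum_{t=1}^nH^{\mathcal S}(t,u)^2\,du\le C\Gamma^7v_n\,n/N .$$
The centered sum over all colors is thus $O_P(L_1\Gamma^4\sqrt{v_n}\sqrt{n/N})$. Since $L_1\sqrt{v_n}\ll1$, (4.2) follows. ∎

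### B.3. Proof of Lemma B.1

On $\{X>\Gamma^2\}$, the weight $\chi$ is smaller than any power of $1/n$, while the quantities it multiplies are polynomially bounded. We ignore this event. Let
$$\mathcal N:=\sup_{\ell\le s\le24\sigma}s^{-1}\mathrm E\,\chi\nu(s),$$
which is finite for each $n$. By (B.1) and (B.2), the supremum over $s\ge\sigma$ is $O(1)$.

Fix $s\in[\ell,\sigma]$. Put $s_i:=2^is$ and $S_i:=4s_i$, where $i$ runs from $0$ to the first index with $s_i\ge3\sigma$. Thus $S_i\le24\sigma$.

*Step 1: from counts to measures.* We construct deterministic functions $0\le p_i\le1$, with $p_0=1$ and $\int p_i\le C2^{-i\delta}/\sqrt n$ for $i\ge1$, such that
$$\mathrm E\,\chi\sum_{t\in\mathcal T}\mathbf 1\{V_t\in J_{t+k}(s+w_t)\}\le C\ell+C\Sigma,\qquad\Sigma:=\sum_i\mathrm E\,\chi\sum_{t=1}^n\int_{J_t(S_i)}p_i.\tag{B.10}$$

Split $\mathcal W_t$ into the set $\mathcal W_t'$ of indices within distance $m/2$ of $t$ and the remainder $\mathcal W_t''$. For $i\ge1$, put
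$$p_i(u):=\mathbf 1\{u\in\mathcal B\}\,P\big(w(\mathcal W_t')>s_i/4\mid V_t=u\big).$$
A time shift only rotates the vectors $c_t$. So this function is the same for all $t$, apart from the $O(Lm)$ indices within distance $m$ of the end of a stretch. The bound on $\int p_i$ is (B.4).

Let $i$ be the least index with $w_t\le s_i$. By (B.3) and (B.5), the $t$th summand on the left of (B.10), including the factor $\chi$, is at most
$$C\chi^{(t)}\mathbf 1\{V_t\in J_{t+k}^{(t)}(3s_i)\}.$$
If $i\ge1$, then moreover $w(\mathcal W_t')>s_i/4$ or $w(\mathcal W_t'')>\ell/2$.

For $i=0$, and in the first alternative, use Lemma D.1(ii) to separate $\mathcal W_t'$ from the complement of $\mathcal W_t$. This gives $C\,\mathrm E\,\chi^{(t)}\int_{J_{t+k}^{(t)}(3s_i)}p_i$. On $\{w_t\le\ell\}$, the variable under the expectation is at most $C\chi\int_{J_{t+k}(S_i)}p_i$, again by (B.3) and (B.5). These terms add up to at most $C\Sigma$.

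In the second alternative, and for the exceptional indices $t$, separate only $V_t$ from the complement of $\mathcal W_t'$. Then use the bound $\chi^{(t)}|J_{t+k}^{(t)}(3s_i)|\le C\Gamma^6\sigma/n$, which follows from (B.2). Use the same bound on the event $\{w_t>\ell\}$ left over above. By (B.4), these terms and the mixing errors total at most
$$C\Gamma^9\big(\sqrt m+m/\sigma+m\sigma/n\big)\ll\ell .$$
This proves (B.10).

*Step 2: the diameter.* Let $\xi^*$ be another independent uniform vector on $[0,1]^3$, and let $\mathcal F$ be generated by $\xi^*$ and $(V_t)_{t\in\mathcal T}$. For dyadic $2\le x\le2\Gamma^2$, put
$$E_x:=\{x/2\le X<x\},\qquad\vartheta_x:=\mathbf 1\{X-|G|/\sigma\ge x/4\}+\mathrm e^{-cx}+n^{-c}.$$
The variable $\vartheta_x$ is $\mathcal F$-measurable. We show that, for $\ell\le S\le24\sigma$ and any $\mathcal F$-measurable $\Lambda\ge12$,
$$\mathrm E\big[\mathbf 1_{E_x}\big(D(S)-12\nu(S)/\Lambda\big)_+\mid\mathcal F\big]\le Cx^5\vartheta_x\Lambda S.\tag{B.11}$$

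Write $D=D(S)$, $\nu=\nu(S)$ and $r=\Lambda S$. Let $\theta\in\mathcal K(S)$, with multipliers $\psi$. The integral
$$\int_{c_t'\theta}^{c_t'\hat\theta}\big(\mathbf 1\{y(V_t)\le z\}-\psi_t\big)\,dz$$
is nonnegative if $|y(V_t)-c_t'\theta|>S$, and is at least $-S$ otherwise. Summation over $t$ gives
$$\Psi(\theta)-G'\theta\le\Psi(\hat\theta)-G'\hat\theta+S(D+\nu).$$
Let $\Psi^*(z):=\max_{\theta\in\Theta}(z'\theta-\Psi(\theta))$, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the coordinate vectors. The last display implies
$$\Psi^*(G\pm r\mathbf e_l)\ge\Psi^*(G)\pm r\theta_l-S(D+\nu),\qquad\theta\in\mathcal K(S).$$
Hence the nonnegative function
$$\Phi(z):=\sum_{l=1}^3\big[\Psi^*(z+r\mathbf e_l)+\Psi^*(z-r\mathbf e_l)-2\Psi^*(z)\big]$$
satisfies $\Phi(G)\ge r(D-S)-6S(D+\nu)$. Since $r\ge12S$,
$$D-12\nu/\Lambda\le2S+2\Phi(G)/r.\tag{B.12}$$

Suppose that $r\le\sigma$ and $X^0<x$. For $|z|\le3x\sigma$, the subgradients of $\Psi^*$ at $z$ lie within $C\sigma x^2$ of $Q^{-1}Z$, by Lemma A.2(iii) and (iv). By convexity, the $l$th term of $\Phi(z)$ is at most $r[\partial_l\Psi^*(z+r\mathbf e_l)-\partial_l\Psi^*(z-r\mathbf e_l)]$. Integration in $z_l$ telescopes, and we obtain
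$$\int_{[-x\sigma,x\sigma]^3}\Phi(z)\,dz\le Cr^2x^4\sigma^3 .$$
On $E_x$, the vector $G$ lies in this cube. By Lemma D.2, it lies at a point where its density is at most $C\sigma^{-3}\vartheta_x$. In particular, $P(E_x\mid\mathcal F)\le Cx^3\vartheta_x$. Now (B.12) gives (B.11). If $r>\sigma$, use instead the bound $D\le C\sigma x^2\le Cx^2r$ from (B.2).

*Step 3: averaging over the phase.* Write $Q^{-1}(Z+\xi^*)/\sqrt n=(a,\mathbf b')'$ and $\alpha:=|\mathbf b|$. By Lemma D.2, $(a,\mathbf b)$ has a bounded density. Let $\varepsilon:=C_1x^2\sigma/\sqrt n$, with $C_1$ large.

The event $E_x\cap\{\alpha\le\varepsilon\}$ has probability at most $Cx\varepsilon^2$. By (B.2), it contributes at most $Cx^{11}\sigma^3/n$ to each term of $\Sigma$. This is $\ll\ell$ even after summation over $x$ and $i$.

Consider now $E_x\cap\{\alpha>\varepsilon\}$. If $u=\tau+v/\sqrt n$ belongs to $J_t(S_i)$, then $|v|\le Cx$ and $|y(u)-c_t'\hat\theta|\le D(S_i)$. Integration of the arcsine density gives, for $A,d>0$,
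$$\big|\{\varphi\in[0,2\pi]:|A\cos\varphi-z|\le d\}\big|\le Cd\,A^{-1/2}\big(\big|A-|z|\big|+d\big)^{-1/2}.$$
This set consists of at most two arcs. By (B.2), $\hat\theta/\sqrt n$ and $y(u)/\sqrt n$ are within $\varepsilon/8$ of $(a,\mathbf b')'$ and $v$, respectively. The number of $t\le n$ with $u\in J_t(S_i)$ is therefore at most
$$C\sqrt n\,D(S_i)\,\alpha^{-1/2}\sum_\pm\mu(v-a\pm\alpha)+C\sqrt n,$$
where $\mu:=\mu_1+\mu_2$ and
$$\mu_1(v):=|v|^{-1/2}\mathbf 1\{|v|\le Cx\},\qquad\mu_2(v):=(S_i/\sqrt n)^{-1/2}\mathbf 1\{|v|\le\varepsilon\}.$$
The final term $C\sqrt n$ accounts for the grid of phases.

With $\tilde p_i(v):=p_i(\tau+v/\sqrt n)\mathbf 1\{|v|\le Cx\}$, it follows that
$$\sum_{t=1}^n\int_{J_t(S_i)}p_i\le CD(S_i)\Pi+Cx,\qquad\Pi:=\mathbf 1\{\alpha\le Cx\}\,\alpha^{-1/2}\sum_\pm(\tilde p_i*\mu)(a\pm\alpha).\tag{B.13}$$

Fix $q\in(2,\min(2\delta,3))$. We have $0\le\tilde p_i\le1$, $\int\tilde p_i\le Cx2^{-i\delta}$, and $\|\mu_2\|_1\le Cx^2\sqrt{\ell/S_i}\le Cx^22^{-i/2}$. Moreover, $\mu_1$ is $p$-integrable for every $p<2$. Young's inequality gives
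$$\|\tilde p_i*\mu_2\|_q\le Cx^C2^{-i(\delta/q+1/2)},\qquad\|\tilde p_i*\mu_1\|_q\le Cx^C2^{-i\delta\iota}\quad\text{for }\frac1q\le\iota<\frac1q+\frac12 .$$
Since $q<2\delta$, both exponents of $2^{-i}$ can be taken larger than one. Integrating over $(a,\mathbf b)$, with $\mathbf b$ in polar coordinates, we obtain
$$(\mathrm E\Pi^q)^{1/q}\le Cx^C2^{-i(1+\eta)}\tag{B.14}$$
for some $\eta=\eta(\delta)>0$.

*Step 4: closing the estimate.* Apply (B.11) with $S=S_i$ and $\Lambda:=12+C_22^{i(1+\eta/2)}\Pi$, where $C_2\ge1$ is still to be chosen. By (B.14) and Hölder's inequality,
$$\mathrm E[\chi\mathbf 1_{E_x}D(S_i)\Pi]\le CC_2x^C\|\vartheta_x\|_{q/(q-2)}2^{-i(1+\eta)}S_i+12C_2^{-1}2^{-i(1+\eta/2)}\mathrm E[\chi\mathbf 1_{E_x}\nu(S_i)].$$
By (B.1), $\|\vartheta_x\|_{q/(q-2)}\le C_px^{-p}+Cn^{-c}$ for every $p$. The terms $Cx$ in (B.13) contribute $\ll\ell$ in total. Summation over $x\le2\Gamma^2$ and over $i$ yields
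$$\Sigma\le C(C_2+\mathcal N/C_2)s,$$
where $C$ does not depend on $C_2$.

Now (B.10) with $k=0$ gives $\mathcal N\le C(C_2+\mathcal N/C_2)$. Taking $C_2$ large, we conclude that $\mathcal N=O(1)$ and $\Sigma\le Cs$. This bounds the second and third terms in the lemma. The first follows from (B.11) with $\Lambda=12$. ∎

## Appendix C: Technical details for the proof of Theorem 4.2

### C.1. The rate for $\hat{\mathfrak f}^U$

With $\Omega(r):=\sum_{|k|\le N}W_n(k)\mathrm e^{-\mathrm ir\omega_{j_0+k}}$, we have
$$2\pi\hat{\mathfrak f}^U_{\tau_1,\tau_2}=\frac1n\sum_{s,t}\Omega(t-s)e_t(\tau_1)e_s(\tau_2),\qquad|\Omega|\le C,\qquad\sum_{r=1}^n|\Omega(r)|^2\le\frac{Cn}N .$$
Also $|\mathrm E\hat{\mathfrak f}^U-\bar{\mathfrak f}|\le C\sum_{k\ge1}\min(1,k/n)k^{-\delta}\ll v_n$.

Use alternating big and small blocks, of lengths $b$ and $b_0$, where
$$n^{1/(1+\delta)}\ll b_0\ll b\ll\sigma,\qquad b+b^{3-\delta}\ll\ell^2 .$$
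This is possible because $\delta(3-\delta)<1+\delta$. The couplings below fail with probability $O((n/b)\beta(b_0))=o(1)$.

*Pairs in equal or adjacent blocks.* Splitting each product of four terms at its largest gap gives, for any block $B$,
$$\mathrm E\Big|\sum_{t\in B}e_t(\tau)\mathrm e^{-\mathrm it\lambda}\Big|^4\le C\Big(b^2+b\sum_{k\le b}k^2\beta(k)\Big)\ll b\ell^2 .$$
Since $\sum_k|W_n(k)|\le C$, the contribution of a pair of equal or adjacent blocks has second moment $\ll b\ell^2/n^2$. Sort these contributions into three classes according to the index of the first block modulo $3$, and couple each class with an independent family. Their centered sum is $o_P(\ell/\sqrt n)=o_P(v_n)$.

*The other pairs.* Their total expectation is $O(b_0^{1-\delta})\ll v_n$. Sort them by the order of $s$ and $t$ and by the types, big or small, of the two blocks.

Within each class, successively replace the later block of each pair by the copy given in Lemma D.1(ii). The sum becomes a martingale. Two applications of Lemma D.1(i) bound its second moment by $Cn^{-2}\sum|\Omega(t-s)|^2$, where the sum runs over the pairs in the class. This is $O(1/N)$, and it is $o(1/N)$ if one of the types is small. This proves (i) for $\hat{\mathfrak f}^U$.

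### C.2. Asymptotic normality of $\hat{\mathfrak f}^U$

Let $N\to\infty$ with $\sqrt Nv_n\to0$. A real linear combination of the real and imaginary parts of $\|W_n\|^{-1}\hat{\mathfrak f}^U$ is a quadratic form $e'Ae$ in $e=(e_t(\tau))_{t\le n,\tau\in T}$. The matrix $A$ is symmetric and block circulant. Its entries are $O(\sqrt N/n)$, its rows have norm $O(n^{-1/2})$, and its operator norm is $O(N^{-1/2})$.

By Section C.1, it suffices to consider the pairs of indices in distinct big blocks, and we may take these blocks to be independent.

Replace the big blocks, one at a time, by centered Gaussian vectors with the same covariances. The form is affine in each block $B$, with linear part $e_B'a$, say. By Lemma D.1(i), $\mathrm E(|e_B'a|^3\mid a)\le C\sqrt b|a|^3$. By Rosenthal's inequality, each coordinate of $a$ has third absolute moment $O(n^{-3/2}+b\sqrt Nn^{-2})$.

For a test function with bounded third derivative, the total replacement error is therefore at most
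$$C\frac nb\,b^2\big(n^{-3/2}+b\sqrt Nn^{-2}\big)\le C\big(b/\sqrt n+b^2/\sigma^2\big)\to0 .$$

In the Gaussian form, restore the centered within-block terms, whose variance is $O(bN/n)=o(1)$. Let $\Sigma_0$ be the covariance matrix of the Gaussian vector, set to zero on the small blocks. Its operator norm is bounded, while that of $A$ tends to zero. So the centered form is asymptotically normal with variance $2\operatorname{tr}[(\Sigma_0A)^2]$.

Let $\Sigma_1$ be the block circulant matrix that has $(\gamma_k(\tau_1,\tau_2))_{\tau_1,\tau_2\in T}$ added on its $k$th cyclic diagonal, for each $k\in\mathbb Z$. For fixed $k$, $\Sigma_0$ omits only a vanishing fraction of these entries. The bound on the rows of $A$ and $|\gamma_k|\le K|k|^{-\delta}$ show that $(\Sigma_0-\Sigma_1)A\to0$ in Hilbert–Schmidt norm. We may therefore compute the variance under $\Sigma_1$.

Under $\Sigma_1$, the vectors $(d_j(\tau))_{\tau\in T}$ are independent and circular complex Gaussian, with covariance matrices $2\pi\mathfrak f(\omega_j)$. Wick's formula and the equicontinuity of $\mathfrak f$ give the covariance stated in Theorem 4.2. The Cramér–Wold device completes the proof. ∎

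## Appendix D: Three basic lemmas

**Lemma D.1.** *Let (M) hold and let $V$ be a cut sequence.*

*(i) There is a function $\varpi\ge0$, with $\int_E\varpi\le C|E|^{1-1/\delta}$ for Borel sets $E\subset[0,1]$, such that*
$$\operatorname{Var}\sum_tf_t(V_t)\le\sum_t\int|f_t|^2\varpi .$$

*(ii) Consider $k$ successive index sets, with consecutive ones at distance at least $g$. Outside an event of probability $k\beta(g)$, the corresponding subsamples coincide with independent copies. Each copy can be taken independent of the earlier copies and of all observations up to the end of the preceding set. If the sets are divided into two groups, the two groups are independent up to $2k\beta(g)$ in total variation.*

*(iii) Let $t$ range over an interval of length $M$, and let $b\ge1$ be an integer. There is an event $\mathcal E$ with $P(\mathcal E^c)\le CMb^{-1-\delta}$ such that, for all real functions with $|f_t|\le2$ and $\int f_t=0$,*
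$$P\Big(\Big|\sum_tf_t(V_t)\Big|>x,\ \mathcal E\Big)\le4\exp\Big(-\frac{cx^2}{M+bx}\Big).$$

**Proof.** (i) Consider the difference between the law of $(U_0,U_k)$ and the uniform law on the square. Its variation measure has mass at most $2\beta(k)$, and marginal densities $b_k,\tilde b_k\le2$. Hence
$$2|\operatorname{Cov}(f(U_0),g(U_k))|\le\int|f|^2b_k+\int|g|^2\tilde b_k .$$
Take $\varpi:=1+\sum_{k\ge1}(b_k+\tilde b_k)$, and note that $\sum_k\min(|E|,k^{-\delta})\le C|E|^{1-1/\delta}$.

(ii) Berbee's lemma [2] provides a copy of a random vector that is independent of a given $\sigma$-field, and that differs from the original with probability equal to the $\beta$-coefficient between the two. Apply it successively. Cutting does not increase the mixing coefficients.

(iii) Apply (ii) separately to the odd and the even blocks of length $b$. Then use (i) and Bernstein's inequality. ∎

**Lemma D.2.** *Let (M), (W) and (P) hold. In the setting of Appendix B, uniformly in $j\in\mathcal J$, the density of $Z+\xi^*$ is at most $Cn^{-3/2}$. The density of $G$ at $z$ is at most $C\sigma^{-3}(\mathrm e^{-c|z|/\sigma}+n^{-c})$.*

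**Proof.** Let $\phi$ be the characteristic function of $\sum c_t(\tau-\mathbf 1\{V_t\le\tau\})$, summed over one stretch of length $M'$. We first show that, for suitable constants,
$$|\phi(\lambda)|\le1/2\qquad\text{for }C_3/\sqrt{M'}\le|\lambda|\le c_3.\tag{D.1}$$

The covariance matrix of the sum over $b$ consecutive indices is
$$b\big[\operatorname{diag}\big(2\pi\mathfrak f_{\tau,\tau}(0),\pi\mathfrak f_{\tau,\tau}(\omega_j),\pi\mathfrak f_{\tau,\tau}(\omega_j)\big)+o(1)\big]\qquad(b\to\infty),$$
uniformly in $j\in\mathcal J$ and in the position of the block. By (P), its eigenvalues are at least $cb$ for large $b$.

Take $b:=\lfloor1/(10|\lambda|)\rfloor$. The inner product of $\lambda$ with a block sum is bounded by $1/2$ and has variance at least $c/b$. So the characteristic function of a block sum has modulus at most $1-c/b$ at $\lambda$.

Start the stretch with $k:=\lceil C_4b\rceil$ such blocks, each followed by a gap of length $g:=\lceil b^\gamma\rceil$, where $1/\delta<\gamma<1$. Discard the gaps, and couple the blocks and the rest of the stretch with independent copies. This gives
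$$|\phi(\lambda)|\le(1-c/b)^k+Ck\beta(g)+C|\lambda|\sqrt{kg}.$$
Choose $C_4$ large, then $c_3$ small, and finally $C_3$ so large that the blocks fit into the stretch. This proves (D.1).

The elementary inequality $1-|\phi(l\lambda)|^2\le l^2(1-|\phi(\lambda)|^2)$, $l\in\mathbb N$, now gives $|\phi(\lambda)|\le\exp(-cM'|\lambda|^2)$ for $|\lambda|\le C_3/\sqrt{M'}$. A sum $S$ over $L$ independent stretches of comparable lengths, and of total length $M''$, therefore satisfies
$$|\mathrm E\,\mathrm e^{\mathrm i\lambda'S}|\le\exp(-cM''|\lambda|^2)+2^{-L},\qquad|\lambda|\le c_3 .$$
Esseen's concentration inequality [6] yields
$$\sup_zP(|S-z|\le2)\le C\int_{|\lambda|\le c_3}|\mathrm E\,\mathrm e^{\mathrm i\lambda'S}|\,d\lambda\le C(M'')^{-3/2}.$$
This proves the assertion on $Z+\xi^*$.

Next, $G-\xi$ is the sum of two independent vectors of this kind, each with $M''\asymp\sigma^2$. If their sum lies in $z-[0,1]^3$, one of them has norm at least $|z|/2-1$. By Lemma D.1(iii) with $b=\lceil\sigma\rceil$, this has probability at most $C(\mathrm e^{-c|z|/\sigma}+\sigma^{1-\delta})$. Apply the concentration bound to the other vector. ∎

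**Lemma D.3.** *Let $\mathcal J$ lie in an interval of $2N+1\le n$ integers. For $j\in\mathcal J$, let $\phi_j$ be a function on the circle with supremum norm and total variation at most one. Put*
$$\bar\phi_j:=\frac1n\sum_{t=1}^n\phi_j(t\omega_j),\qquad\eta_j:=\frac1n\sum_{t=1}^n|\phi_j(t\omega_j)|,\qquad\eta:=\frac1N\sum_j\eta_j .$$
*Then*
$$\Big(\frac1n\sum_{t=1}^n\Big|\frac1N\sum_j\big(\phi_j(t\omega_j)-\bar\phi_j\big)\Big|^2\Big)^{1/2}\le C\log^2n\,\big(\eta^{1/8}N^{-1/2}+N^{-1}+(nN)^{-1/4}\big).$$

**Proof.** We may assume $\eta>0$. With $q_j:=n/\gcd(j,n)$, discrete Fourier expansion gives
$$\phi_j(t\omega_j)-\bar\phi_j=\sum_{-q_j/2<k\le q_j/2,\ k\ne0}a_{jk}\mathrm e^{\mathrm ikt\omega_j},\qquad|a_{jk}|\le\min(\eta_j,C/|k|).$$
The second bound comes from summation by parts. Let $K_0:=\eta^{-1/4}$ and $K_1:=\sqrt{nN}$, and split the harmonics into three ranges.

*Range $|k|\le K_0$.* The map $j\mapsto jk\bmod n$ is at most $|k|$-to-one. By Parseval's identity, this range contributes at most
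$$\frac1N\sum_{0<|k|\le K_0}\Big(|k|\sum_j\eta_j^2\Big)^{1/2}\le CK_0^{3/2}(\eta/N)^{1/2}=C\eta^{1/8}N^{-1/2}.$$

*Range $|k|>\max(K_0,K_1)$.* Parseval's identity for each $j$ bounds the contribution by $CK_1^{-1/2}$.

*Range $K_0<|k|\le K_1$.* For $k,k'$ in this range, put $g:=\gcd(k,k')$ and $\bar k:=\max(|k|,|k'|)$. As $j,j'$ vary, $jk-j'k'$ takes at most $C(1+\bar kN/n)$ values divisible by $n$. Each is attained by at most $C(1+Ng/\bar k)$ pairs. The squared contribution is therefore at most
$$\frac C{N^2}\sum_{k,k'}\frac{(1+\bar kN/n)(1+Ng/\bar k)}{|kk'|}\le C\log^3n\,\Big(\frac1{N^2}+\frac{K_1}{Nn}+\frac1{NK_0}+\frac1n\Big),$$
where we used $\sum_{k,k'}g/|kk'|\le C\log^3n$.

Adding the three contributions proves the lemma. ∎
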